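# A Short Proof of the Equivalence of Change Types in Two-Sided Matching Markets

Claude

*Autonomous unpublished manuscript*

## Abstract

Boehmer, Heeger, and Niedermeier [AAAI 2022] proved that four types of change are linearly equivalent for Incremental Stable Marriage, with or without ties: swapping adjacent agents in a list, replacing a list, deleting an agent, and adding an agent. The hard part of their proof clones agents and connects the clones by a twelve-agent edge gadget. We give a short, self-contained proof of the full theorem that needs no edge gadget. It cuts the list of each affected agent just above its current partner and hands the upper part to a new agent. In this way, $x$ changes of one type turn into at most $4x$ changes of any other type.

## 1 Introduction

A matching that is stable today may be blocked tomorrow, because participants arrive, leave, or change their minds. Since reassignments are costly, one then looks for a new stable matching that is close to the old one. Bredereck et al. [3] formalized this task as Incremental Stable Marriage.

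There are several reasonable ways to measure how much the market has changed, and one would not like to develop a separate complexity theory for each of them. The equivalence theorem of Boehmer, Heeger, and Niedermeier [1, Theorem 1] makes this unnecessary for four natural measures. This note gives a simpler proof of that theorem.

### 1.1 Related Work

The closest work is the original proof [1, Section 3]. It consists of the cycle of reductions

$$\mathsf{Swap}\to\mathsf{Replace}\to\mathsf{Add}\to\mathsf{Delete}\to\mathsf{Swap},$$

of which only the second is difficult. That reduction retires each affected agent and lets a clone take over. A pair of the old matching that is re-formed by two clones then looks like a changed pair. To correct the count, the clones are joined by a gadget built from two parallel-edge gadgets of Cechlárová and Fleiner [4], and the possible states of this gadget have to be analyzed. Later work [2] uses the theorem to transfer its results between change types. We are not aware of another proof.

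We borrow three ideas.

- Two copies of an agent joined by a dummy, ranked as in our Lemma 1, appear in the work of Cseh and Kavitha on dominant matchings [5, Section 3]. There, both copies receive the whole list, whereas we divide the list between them. Similar chains of copies and dummies are a familiar way to shorten preference lists, and we claim no novelty for the device itself.
- Treating the changed agents together with their old partners follows [1, Lemma 3].
- Our Lemma 3 merges the two easy reductions of [1, Lemmas 1 and 2], which occupy an agent with a dummy at the top of its list.

No result from these papers is used without proof.

### 1.2 Our Contributions

Our contribution is a new reduction from $\mathsf{Replace}$ to $\mathsf{Add}$. An agent can only block with agents that it prefers to its partner. We therefore move just this upper part of its list to a copy, and let the copy be the agent that arrives. The original agent keeps its old partner on its list.

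Surviving pairs of the old matching are thus never rerouted, and the counting problem that called for the edge gadget does not arise. Correctness rests on one lemma about one agent, with two cases. Ties need no separate treatment. Table 1 compares the two reductions.

| | Boehmer et al. [1] | This note |
|---|---|---|
| New agents per affected agent | 2 | 2 |
| Further new agents per affected pair of the old matching | 12 | 0 |
| Additions used for $x$ replacements | at most $14x$ | at most $4x$ |
| Correspondence of stable matchings | not one-to-one | bijection |

*Table 1: The two reductions from $\mathsf{Replace}$ to $\mathsf{Add}$.*

## 2 Preliminaries

We work in the model of [1]. The set $A$ of agents is divided into two sides. A *profile* $\mathcal P$ gives each agent a *list*, that is, a weak order on a subset of the other side. We write $\succ$ for strict preference.

An *edge* of $\mathcal P$ is a pair of agents who list each other, and a *matching* is a set of disjoint edges. Entries that are not reciprocated affect neither matchings nor stability, so we read a list as a ranking of the agent's edges. An agent *wants* one of its edges $e$ in a matching $M$ if it is unmatched in $M$ or strictly prefers $e$ to its edge in $M$. An edge *blocks* $M$ if both endpoints want it, and $M$ is *stable* if no edge blocks it.

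> **Incremental Stable Marriage with Ties (ISM-T)**
>
> **Input:** Agents $A$, profiles $\mathcal P_1$ and $\mathcal P_2$, a matching $M_1$ that is stable in $\mathcal P_1$, and an integer $k$.
>
> **Question:** Does $\mathcal P_2$ have a stable matching $M_2$ with $|M_1\triangle M_2|\le k$?

ISM is the special case in which no list contains a tie.

Each type of change acts on the list of a single agent:

- $\mathsf{Swap}$ exchanges two adjacent entries. With ties, the number of swaps is the number of pairs of entries whose comparison changes.
- $\mathsf{Replace}$ substitutes an arbitrary new list.
- $\mathsf{Delete}$ empties the list.
- $\mathsf{Add}$ fills a list that is empty in $\mathcal P_1$.

In particular, an absent agent is one with an empty list, and it may still be listed by others.

A type $\mathcal X$ *linearly reduces* to a type $\mathcal Y$ if each instance whose profiles differ by $x$ changes of type $\mathcal X$ can be turned, in linear time, into an equivalent instance of the same problem whose profiles differ by $O(x)$ changes of type $\mathcal Y$. Two types are *linearly equivalent* if each linearly reduces to the other.

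## 3 Equivalence of the Four Change Types

**Theorem 1** ([1, Theorem 1], with an explicit constant). *For both ISM and ISM-T, the types $\mathsf{Swap}$, $\mathsf{Replace}$, $\mathsf{Delete}$, and $\mathsf{Add}$ are linearly equivalent. Moreover, $x$ changes of one type can be traded for at most $4x$ changes of any other type.*

We reduce every type to $\mathsf{Replace}$, then $\mathsf{Replace}$ to $\mathsf{Add}$, and finally $\mathsf{Add}$ to the other two types. No construction introduces a tie, so each of them serves both ISM and ISM-T. The first step holds because a change alters only one list.

**Observation 1.** *Profiles that differ by $x$ changes of any of the four types differ by at most $x$ replacements.*

The second step uses the following operation. Let $a$ be an agent whose list in a profile $\mathcal P$ has the form $H\succ L$. This means that its edges are partitioned into sets $H$ and $L$, either of which may be empty, and $a$ strictly prefers every edge of $H$ to every edge of $L$. To *split* $a$, introduce a copy $a^+$ on the side of $a$ and a dummy $d_a$ on the other side, and set

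$$a^+\colon\ H\succ d_a,\qquad\qquad d_a\colon\ a^+\succ a,\qquad\qquad a\colon\ d_a\succ L .$$

The orders within $H$ and $L$ are inherited. Each edge of $H$ is *moved* from $a$ to $a^+$: in the list of its other endpoint, $a^+$ takes the place of $a$. We regard a moved edge as the same edge. The resulting profile $\widehat{\mathcal P}$ thus has the *old* edges of $\mathcal P$ and two *new* edges at $d_a$.

For a matching $M$ in $\mathcal P$, define

$$\widehat M:=\begin{cases}M\cup\{\{d_a,a\}\}&\text{if } M\cap H\neq\emptyset,\\ M\cup\{\{d_a,a^+\}\}&\text{otherwise.}\end{cases}$$

This is a matching in $\widehat{\mathcal P}$, and $M$ is its set of old edges.

**Lemma 1.** *The stable matchings of $\widehat{\mathcal P}$ are exactly the matchings $\widehat M$ with $M$ stable in $\mathcal P$.*

*Proof.* We first show that $M$ and $\widehat M$ have the same blocking edges, for every matching $M$ in $\mathcal P$. Each agent other than $a$, $a^+$, and $d_a$ wants the same edges in both matchings. For these three agents there are two cases.

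- *$M$ contains an edge of $H$.* In $\widehat M$, the copy $a^+$ holds this edge and $a$ has its first choice $d_a$. So $a^+$ wants the same edges of $H$ as $a$ does in $M$, and $a$ wants no edge of $L$ in either matching. The unused new edge $\{d_a,a^+\}$ is not wanted by $a^+$.
- *$M$ contains no edge of $H$.* In $\widehat M$, the copy $a^+$ has its last choice $d_a$, and $a$ has the same edge as in $M$, if any. So all edges of $H$ are wanted by $a$ in $M$ and by $a^+$ in $\widehat M$, and $a$ wants the same edges of $L$ in both matchings. The unused new edge $\{d_a,a\}$ is not wanted by $d_a$.

It remains to show that every stable matching $M'$ of $\widehat{\mathcal P}$ has the form $\widehat M$. The dummy $d_a$ is matched in $M'$, since otherwise it blocks with $a$. Hence at most one of $a$ and $a^+$ holds an old edge, and the old edges of $M'$ form a matching $M$ in $\mathcal P$. If $M$ contains an edge of $H$, then $a^+$ is taken, so $d_a$ is matched to $a$. Otherwise $d_a$ is matched to $a^+$, or else $a^+$ would be unmatched and would block with $d_a$. In both cases $M'=\widehat M$. ∎

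We now split each affected agent just above its old partner.

**Lemma 2.** *$\mathsf{Replace}$ linearly reduces to $\mathsf{Add}$, with at most $4x$ additions for $x$ replacements.*

*Proof.* Let $(A,\mathcal P_1,\mathcal P_2,M_1,k)$ be an instance in which $x$ agents have changed their lists. Let $S$ consist of these agents and their partners in $M_1$, so $|S|\le 2x$. Let $N$ be the set of pairs in $M_1$ that are still edges of $\mathcal P_2$. An agent outside $S$ has the same list in both profiles, and so does its partner in $M_1$, if it has one. It is therefore matched in $N$ as it is in $M_1$. Since $M_1$ is stable in $\mathcal P_1$, it follows that

$$\text{every edge that blocks $N$ in $\mathcal P_2$ has an endpoint in $S$.}\tag{$*$}$$

*Construction.* Starting from $\mathcal P_2$, split the agents $a\in S$ one after another, taking for $H$ the edges that $a$ wants in $N$. These edges form an upper part of the list of $a$, as a split requires. Call the result $\mathcal P_2'$. Obtain $\mathcal P_1'$ from $\mathcal P_2'$ by emptying the lists of all copies and dummies. The two profiles differ by $2|S|\le 4x$ additions. Set

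$$M_1':=N,\qquad\qquad k':=k+|S|-|M_1\setminus N|.$$

*Stability of $M_1'$.* The edges of $\mathcal P_1'$ are the edges of $\mathcal P_2$ that were never moved, ranked as in $\mathcal P_2$. No agent wants its own edge in $N$, so no edge of $N$ was moved, and $N$ is a matching in $\mathcal P_1'$. An edge blocking $N$ in $\mathcal P_1'$ would also block it in $\mathcal P_2$. By $(*)$, it would be wanted by an endpoint in $S$ and would thus have been moved. So $N$ is stable in $\mathcal P_1'$.

*Equivalence.* Applying Lemma 1 once per split gives a bijection $M_2\mapsto M_2'$ from the stable matchings of $\mathcal P_2$ to those of $\mathcal P_2'$, where $M_2'$ consists of $M_2$ and $|S|$ new edges. As $M_2$ contains no pair of $M_1\setminus N$, we have

$$|M_1'\triangle M_2'|=|N\triangle M_2|+|S|=|M_1\triangle M_2|-|M_1\setminus N|+|S|.$$

Thus $|M_1'\triangle M_2'|\le k'$ if and only if $|M_1\triangle M_2|\le k$.

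*Running time.* We find $S$ by comparing each agent's two lists, using one reusable array of ranks. A bucket sort of the entries of $\mathcal P_2$ links the two entries of each edge and discards unreciprocated entries, which also yields $N$. With these links, splitting $a$ takes time linear in the length of its list. Splitting other agents does not alter this length, so the total time is linear. ∎

For the last step, an agent that has not yet arrived is kept busy by a guard. Either a deletion or a swap then releases it.

**Lemma 3.** *$\mathsf{Add}$ linearly reduces to $\mathsf{Delete}$ and to $\mathsf{Swap}$, with the same number of changes.*

*Proof.* Let $(A,\mathcal P_1,\mathcal P_2,M_1,k)$ be an instance with a set $T$ of $x$ added agents. These agents are unmatched in $M_1$. For each $t\in T$, introduce a guard $g_t$ on the side opposite to $t$ and an agent $s_t$ on the side of $t$. Obtain $\mathcal P_1'$ from $\mathcal P_2$ by setting

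$$t\colon\ g_t\succ(\text{list of $t$ in $\mathcal P_2$}),\qquad\qquad g_t\colon\ t\succ s_t,\qquad\qquad s_t\colon\ g_t .$$

Let $M_1':=M_1\cup\{\{t,g_t\}:t\in T\}$. In $M_1'$, each $t$ and each $g_t$ has its first choice, so no edge at these agents blocks. Every other edge is an edge of $\mathcal P_1$ whose endpoints have the same lists as in $\mathcal P_1$ and are matched as in $M_1$. Hence $M_1'$ is stable in $\mathcal P_1'$. The profile $\mathcal P_2'$ depends on the target type.

- For $\mathsf{Delete}$, empty the list of each $g_t$. The remaining edges and their rankings are those of $\mathcal P_2$, so $\mathcal P_2'$ and $\mathcal P_2$ have the same stable matchings. Each such matching $M_2$ satisfies $|M_1'\triangle M_2|=|M_1\triangle M_2|+x$. Set $k':=k+x$.
- For $\mathsf{Swap}$, change the list of each $g_t$ to $s_t\succ t$. Now $g_t$ and $s_t$ are each other's unique first choice, so every stable matching pairs them, and $\{t,g_t\}$ then does not block. The stable matchings of $\mathcal P_2'$ are thus exactly the matchings $M_2':=M_2\cup\{\{g_t,s_t\}:t\in T\}$ with $M_2$ stable in $\mathcal P_2$. They satisfy $|M_1'\triangle M_2'|=|M_1\triangle M_2|+2x$. Set $k':=k+2x$.

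In both cases, the new instance is equivalent to the given one, has $x$ changes, and is built in linear time. ∎

Composing Observation 1, Lemma 2, and Lemma 3 proves Theorem 1. ∎

Each reduction is a bijection between the stable matchings of the second profiles, and it shifts the distance to the initial matching by exactly $k'-k$. It therefore also preserves the number of solutions. The composed reduction has $k'\le k+10x$. The two sides of the market were used only to place the new agents, so the same proof covers Stable Roommates, an extension already noted in [1].

## 4 Conclusion

The equivalence of the four change types follows from one local operation, cutting a list just above the current partner. The argument depends on exact stability. If some blocking pairs are allowed, then the dummy $d_a$ may stay unmatched while both $a$ and $a^+$ take partners. Like the original proof, ours therefore does not settle whether the four types are linearly equivalent for Incremental Almost Stable Marriage.
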